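\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\tower}{\mathrm{tower}}
\newcommand{\claim}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\smallskip\noindent{\em Proof.}\ }
\newcommand{\done}{\hfill$\Box$\par\medskip}
\begin{document}
\begin{center}
{\Large\bf THE PRICE OF FEELING THE DOUBLE JUMP}\\[2mm]
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\section{Summary of Results}
For $c<1$ the random graph $G(n,c/n)$ falls into small trees and a few unicyclic pieces. For $c>1$ it has a giant component. This is the double jump of Erd\H{o}s and R\'enyi \cite{ER}. Shelah and Spencer \cite{SS} asked whether it can be noticed from inside a logical language. For a sentence $A$ put
\[ f_A(c)=\lim_{n\to\infty}\Pr[G(n,c/n)\models A] \]
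when the limit exists. For first order $A$ it always exists and is a smooth function of $c$ (Lynch \cite{L}; also \cite{SS}), so nothing is felt at $c=1$. Monadic second order logic does feel the jump, at a price. Beyond the jump it has sentences with no limit, and no decision procedure separates $f_A(c)=0$ from $f_A(c)=1$ \cite{SS}.

Must that price be paid? Appending a single sentence to first order logic is no answer, since an observer who can recognize a property should be able to recognize it in every graph he can define. So for a class $\C$ of graphs let $L(\C)$ be first order logic with a Lindstr\"om quantifier for $\C$, as described below. The usual signs of the jump are failures of minor-closed properties: the graph stops being a forest, stops being planar, acquires a component with two cycles. We determine for {\em every} minor-closed $\C$ whether $L(\C)$ keeps its limits.

Let $\C^\circ$ be the class of graphs $F$ such that the disjoint union of $F$ with any number of disjoint cycles lies in $\C$. Call $\C$ {\em tame} if $\C^\circ$ is empty or is defined by finitely many forbidden subgraphs, and {\em wild} otherwise.

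\claim{Theorem 1.} Let $\C$ be minor-closed.
\begin{itemize}
\item[(a)] Suppose $\C$ is tame. For every sentence $A$ of $L(\C)$ and every $c>0$ the limit $f_A(c)$ exists, and $\Pr[G(n,p)\models A]\to f_A(c)$ whenever $np\to c$. The function $f_A$ is continuous. This remains true when all tame quantifiers are used together.
\item[(b)] Suppose $\C$ is wild. The limits $f_A(c)$ exist for $c<1$. For every $c>1$ some sentence of $L(\C)$ has probability with $\liminf$ zero and $\limsup$ one, and no decision procedure separates the sentences with $f_A(c)=0$ from those with $f_A(c)=1$.
\end{itemize}

\noindent{\em Examples.} A class that omits some disjoint union of cycles has $\C^\circ$ empty and is tame. The forests are such a class, and the sentence ``$G$ is a forest'' has
\[ f_A(c)=\sqrt{1-c}\;e^{c/2+c^2/4}\quad (c<1),\qquad f_A(c)=0\quad (c\ge1). \]
So there is a language, closed under substitution, that feels the double jump and has limits everywhere, even at $c=1$. On the other side, the planar graphs, the outerplanar graphs, the graphs of treewidth at most $k$ (for $k\geq2$) and the graphs with at most one cycle in each component are wild. In each case $\C^\circ=\C$, and arbitrarily long subdivisions are minimal nonmembers. The same holds for the graphs with no two disjoint cycles in one component, the property by which the jump is detected in \cite{SS}.

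A tame observer thus feels the jump only as a corner in a continuous function. If $\C$ is minor-closed and even one sentence of $L(\C)$ has a sharp threshold at some $c_0>0$, then $L(\C)$ loses convergence at every $c>1$.

Both halves of Theorem 1 come from more general statements.

\claim{Theorem 2.} The conclusions of Theorem 1(a) hold for first order logic with quantifiers for any classes $\C$ of the following kind: $\C$ is monadic second order definable, and for some $k$ it agrees with a first order sentence on all graphs containing $k$ disjoint cycles of length at least $k$.

\medskip For instance, one may apply any monadic sentence to any definable forest.

\claim{Theorem 3.} Extend first order logic by the operator ``$y$ is in the forward orbit of $x$ under $g$'', for definable partial injections $g$ of the vertex set. For every $c>1$ this language a.a.s.\ interprets arithmetic on an initial segment of length at least $n^{0.01}$, and it has the nonconvergence and inseparability of Theorem 1(b).

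\claim{Corollary 4.} Monadic transitive closure logic (deterministic or not), monadic least fixed point logic, and first order logic with a quantifier for $r$-colorability ($r\ge2$) have limits for every $c<1$, and fail to have them for every $c>1$.

\medskip Shelah and Spencer suggested that the strength of monadic logic here lies in its ability to speak of long paths. Theorem 3 confirms this, with no set quantifiers at all. Theorem 2 shows that long paths are harmless when they must be followed inside a forest. We do not treat $c=1$ on the wild side, nor the quantifier ``the whole defined graph is connected''.

The question of which properties may be added to first order logic goes back, for constant $p$, to Blass and Harary \cite{BH}; see also \cite{DG}. Haber and Shelah \cite{HS} proved that for constant $p$ the quantifiers for connectivity and $r$-colorability preserve the zero-one law while Hamiltonicity destroys it. They announced that planarity preserves it, and they asked for general criteria. Theorem 1 is such a criterion at $p=c/n$, where planarity and colorability change sides. In this range convergence is known for first order logic with averaging \cite{ABL}. Lynch and Tyszkiewicz \cite{LT} proved nonconvergence at $p=1/n$ for full deterministic transitive closure logic, which takes closures over tuples and is not a fragment of monadic logic.

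Several of our tools are borrowed. We use locality \cite{Ga}, composition \cite{Sh,Mak}, mass transport \cite{AL}, and finite types of random trees in the spirit of \cite{W}. Face tracing was used to traverse trees in small space by Cook and McKenzie \cite{CM}. That a random gluing of polygons has logarithmically many faces is known from \cite{PS,CP}; we prove the variant we need. The passage from arithmetic to nonconvergence follows \cite{SS}.

\medskip\noindent{\em Description of the languages.} First order logic has variables for vertices, equality, adjacency, the Boolean connectives, and $\forall,\exists$. In $L(\C)$ one may also form, from formulas $\delta(u,\bar z)$ and $\psi(u,v,\bar z)$, the formula $Q_\C[\delta,\psi](\bar z)$. It says that $\C$ contains the graph with vertex set $\{u:\delta(u,\bar z)\}$ in which distinct $u,v$ are adjacent when $\psi(u,v,\bar z)\vee\psi(v,u,\bar z)$. Quantifiers may be nested freely. This is the least regular language that expresses $\C$ (see \cite{HS}). Monadic logic has variables for sets of vertices. On infinite graphs we let these range over {\em finite} sets only. We write a.a.s.\ for ``with probability tending to one''.

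\section{The Minor-Closed World}
Here we deduce Theorem 1 and Corollary 4 from Theorems 2 and 3. By the Graph Minor Theorem \cite{RS} a minor-closed class has finitely many excluded minors, so it is monadically definable. Let $k\ge3$ exceed the order of every excluded minor of $\C$, and let $Z_k$ consist of $k$ disjoint $k$-cycles. The part of an excluded minor that can be modelled in a union of cycles can be modelled in $Z_k$. Hence
\[ F\in\C^\circ\iff F\sqcup Z_k\in\C . \]

Suppose $\C$ is tame, and the forbidden subgraphs of $\C^\circ$ have at most $m$ vertices. (An empty $\C^\circ$ forbids the null graph.) Let $F$ contain $k+m$ disjoint cycles of length at least $k$. If $F$ contains a forbidden subgraph $Y$, then $Y$ misses $k$ of these cycles, so $Y\sqcup Z_k$ is a minor of $F$ and $F\notin\C$. Otherwise $F\in\C^\circ\subseteq\C$. So on such $F$ membership in $\C$ is first order, and Theorem 2 gives Theorem 1(a).

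Suppose $\C$ is wild. The class $\C^\circ$ is minor-closed; let $\ell$ exceed the order of each of its excluded minors. There are arbitrarily large $Y\notin\C^\circ$ whose proper subgraphs all lie in $\C^\circ$. Such a $Y$ is a minimal model of an excluded minor. It consists of fewer than $\ell$ trees joined by fewer than $\ell^2$ edges, every leaf being an end of a joining edge. Its degrees, its number of components and its number of vertices of degree other than two are therefore bounded. So we may choose $Y$ to contain a path of $2\ell+2$ vertices, all of degree two. Let $ab$ be the middle edge of this path.

The graph $Y-ab$ lies in $\C^\circ$, and it stays there when the pendant paths ending at $a$ and $b$ are lengthened. Indeed, consider a model of a minor with fewer than $\ell$ vertices. A pendant path with more than $\ell$ vertices has an unused vertex or two consecutive vertices in one branch set, so it can be shortened without losing the minor.

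Put $Y_0=(Y-ab)\sqcup Z_k$. Let $J$ be any graph of maximum degree at most two, and let $x,y$ have degree at most one in $J$. Then
\begin{equation}\label{test}
 (Y_0\sqcup J)+ax+by\notin\C\iff \mbox{$x$ and $y$ lie in one component of $J$.}
\end{equation}
If they do, the left side has $Y\sqcup Z_k$ as a minor. If they do not, we have only lengthened the two pendant paths and added separate paths and cycles.

Now let $g$ be a definable partial injection of a set $D$. Let $J$ join $u$ to $g(u)$ whenever $u\ne y$ and $g(u)\notin\{x,u\}$. Then $x,y$ lie in one component of $J$ exactly when $y$ is in the forward orbit of $x$. A copy of $Y_0$ can be placed on existentially quantified vertices outside $D$. In the proof of Theorem 3 the orbit operator is used only inside a set $D$ with $|D|\le n/2$. So by (\ref{test}) that proof can be carried out in $L(\C)$, which gives Theorem 1(b) for $c>1$. For $c<1$ all monadic sentences have limits \cite[Theorem 3]{SS}, and $L(\C)$ is a fragment of monadic logic.

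The languages of Corollary 4 are also fragments of monadic logic. The closure and fixed point logics contain the orbit operator. For colorability we use the definable injection $u\mapsto u^*$ of $D$ into its complement given by Lemma 6 below. Replace each edge from $u$ to $g(u)$ in $J$ by the path $u,u^*,g(u)$, and add the edge $xy$. For $x\neq y$ the result is bipartite exactly when $x,y$ lie in different components of $J$. Joining it to a clique on $r-2$ further vertices gives a test by $r$-colorability. The vertices of degree one, which are never of the form $u$ or $u^*$, supply the clique.

\section{The Tame World at Every Density}
We prove Theorem 2. Fix $c>0$, let $np\to c$, and write $G=G(n,p)$. The plan is to eliminate $Q_\C$ in favor of relations that a short search can compute. If the defined graph has small components, a search can explore them. If it does not, it has many long cycles, and $Q_\C$ becomes first order.

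\subsection{Trees, Flowers and Types}
Let $T$ be the Galton--Watson tree with root $o$ and Poisson$(c)$ offspring. An {\em $\ell$-flower} is an $\ell$-cycle with an independent copy of $T$ rooted at each vertex. The following facts are standard \cite{AL,JLR,L}.
\begin{itemize}
\item[(T1)] Let $S$ be a rooted tree with $s$ edges. When $S$ is embedded in $T$, root to root, and its edges are deleted, a rooted tree {\em hangs} at each $v\in S$. The expected number of embeddings for which the tree at each $v$ lies in a given Borel set $\mathcal B_v$ is $c^s\prod_v\Pr[T\in\mathcal B_v]$.
\item[(T2)] For nonnegative isomorphism-invariant $F$, $\;\E\sum_yF(T,o,y)=\E\sum_yF(T,y,o)$.
\item[(G1)] A.a.s.\ all degrees in $G$ are at most $\log n$, and any fixed tree is a component more than any fixed number of times.
\item[(G2)] For fixed $R,R'$, the $R'$-neighborhoods of the cycles of length at most $R$ are a.a.s.\ disjoint. Their collection converges in distribution to that of the $R'$-neighborhoods of the cycles of independent flowers, the numbers of $\ell$-flowers being independent Poisson$(c^\ell/2\ell)$, $3\le\ell\le R$.
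\end{itemize}

The {\em $q$-type} of a structure, possibly with marked vertices, is the set of monadic formulas of quantifier depth $q$ that it satisfies. There are finitely many $q$-types. The type of a finite disjoint union is determined by the numbers of summands of each type, counted up to a threshold. A quantifier-free redefinition of the relations acts on types. The same holds for first order types \cite{Sh,Mak}.

In a relational structure two elements are {\em linked} if they occur in a common tuple. Links give a distance, and balls $N_r(\bar x)$. By Gaifman's theorem \cite{Ga}, every first order formula is a Boolean combination of sentences and of {\em $r$-local} formulas, which are evaluated in $N_r(\bar x)$. Every sentence is a Boolean combination of statements ``there are $m$ elements, pairwise at distance greater than $2r$, that satisfy the $r$-local formula $\chi$''.

\subsection{Searches}
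A {\em search} from a vertex $x$ of a locally finite graph begins by opening $x$. Opening a vertex reveals the edges at it, and their ends are then {\em seen}. In each later round the search either halts or opens at least one more seen vertex. Its choices are an isomorphism-invariant function of its history. Let $W(x)$ be the set of vertices it ever sees. This set is connected, and it is finite exactly when the search halts. The search {\em sees a tree} if the revealed edges form a tree. If it halts and sees a tree, it would run identically in that finite tree.

A {\em local expansion} consists of a search and finitely many relation symbols, adjacency among them. On halting, the search from $x$ reports for each symbol a set of tuples from $W(x)$, each containing $x$. The report is again an invariant function of the history. We require:
\begin{itemize}
\item[(E1)] If the search halts from every vertex of a graph, then a tuple reported by one of its entries is reported by all of them. The reported tuples then form the relations of the expanded graph.
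\item[(E2)] ``$y\in W(x)$'' and ``the search from $x$ halts and reports $\bar y$'' are given by monadic formulas, valid in all locally finite graphs.
\item[(E3)] $\E|W(o)|<\infty$ in $T$.
\item[(E4)] Almost surely the search halts from every vertex of a flower.
\end{itemize}
By (T2) the search almost surely halts from every vertex of $T$. Moreover,
\begin{equation}\label{few}
\mbox{almost surely only finitely many searches in a flower see its cycle.}
\end{equation}
To see this, delete the edges of the cycle, leaving copies of $T$. A search that sees no root in this forest runs identically in the flower. By (T2) the expected number of $x\in T$ with $o\in W(x)$ is $\E|W(o)|$.

The next two lemmas are proved in \S5.

\claim{Lemma 1.} Let $\chi(x,y)$ be monadic. If $X=|\{y\in T:\chi(o,y)\}|$ has finite mean, then $\E e^{aX}<\infty$ for some $a>0$.

\claim{Lemma 2.} Let $H$ be a symmetric irreflexive binary relation of a local expansion. Suppose the $H$-component of $o$ in $T$ has infinite expected size. Then for all $k,m$, a.a.s.\ $G$ contains $m$ cycles of $H$, each of length at least $k$, such that the search from each of their vertices sees a tree, and searches from different cycles see disjoint sets.

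\medskip Two local expansions can be merged by running both searches. We need four further ways to enlarge one.

\claim{Lemma 3.} A local expansion can be enlarged in each of the following ways, distances being those before the enlargement.
\begin{itemize}
\item[(a)] The search from $x$ can be made to see $N_r(x)$ and determine the structure on it.
\item[(b)] We can add any relation that holds only for tuples $\bar x$ of diameter at most $r$ and is given by a monadic formula evaluated in $N_r(\bar x)$.
\item[(c)] If $H$ is a symmetric binary relation whose component at $o$ has finite expected size, we can add the relation $\approx$ of lying in one $H$-component.
\item[(d)] Any monadic formula evaluated in $N_r(\bar z)$ can be made first order.
\end{itemize}
\pf For (a), run the old search in parallel from every vertex reached from $x$ by at most $r$ reported links. For (c), run it from every vertex reached by reported $H$-edges. Conditions (E1) and (E2) are inherited, since reachability is monadic.

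In both cases the starting points in $T$ form the set $X$ of vertices related to $o$ by a symmetric monadic relation. By (T2) the new search sees on average at most $\E[|X|\,|W(o)|]$ vertices. By Lemma 1 and Cauchy--Schwarz this is finite once $\E|X|<\infty$. In (c) that is the hypothesis. In (a) it follows by induction on $r$, as the search for radius $r$ sees $N_{r+1}(o)$. This gives (E3).

Condition (E4) is clear in (a). For (c), compare a flower with the forest obtained by deleting its cycle edges. The $H$-components of the forest are finite. By (\ref{few}) all but finitely many vertices have the same $H$-neighbors in both graphs. So the $H$-components of the flower are finite.

For (b), apply (a) with radius $2r$ and report the new tuples. For (d), split $\bar z$ into clusters by joining entries at distance at most $2r+1$. The ball $N_r(\bar z)$ is the disjoint union of the balls around the clusters, so its type is determined by theirs. Clusters have bounded diameter, so their types can be added by (b).\done

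\subsection{Eliminating the Quantifier}
\claim{Lemma 4.} For every formula $\varphi(\bar z)$ in the language of Theorem 2 there are a local expansion and a first order formula over it that a.a.s.\ agrees with $\varphi$ for all $\bar z$ in $G$.
\pf We use induction on $\varphi$. The search that opens only $x$ handles atomic formulas, and merging handles connectives and $\forall,\exists$. So let $\varphi=Q_\C[\delta,\psi]$, with $\delta,\psi$ first order over a local expansion. Write $G_{\bar z}$ for the graph they define. Distances refer to this expansion unless we say otherwise.

By Gaifman's theorem, after splitting into cases according to the truth of finitely many first order sentences, we may take $\delta$ and $\psi$ to be $r$-local. We may also take $\psi$ to be the edge relation of $G_{\bar z}$ itself. Let $\tp(\bar x)$ be the first order type of $(N_r(\bar x),\bar x)$, of a depth so large that $\delta$ and $\psi$ are functions of $\tp(u\bar z)$ and $\tp(uv\bar z)$. Call two tuples {\em far} if their distance exceeds $2r+1$. For far tuples $\tp(\bar x\bar y)$ is the type $\tp(\bar x)\oplus\tp(\bar y)$ of a disjoint union. Splitting into cases again, fix $\theta=\tp(\bar z)$.

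Let $\psi_\theta(u,v)$ be the value of $\psi$ on the type $\tp(uv)\oplus\theta$. Let $\psi_\infty(u,v)$ be its value on $\tp(u)\oplus\tp(v)\oplus\theta$. Let $H$ join distinct $u,v$ when these two values differ. It never joins far vertices, so we may add it by Lemma 3(b). For distinct $u,v$, both far from $\bar z$,
\begin{equation}\label{xor}
uv\in G_{\bar z}\iff\mbox{exactly one of $\psi_\infty(u,v)$, $H(u,v)$ holds.}
\end{equation}

{\em Case 1: the $H$-component of $o$ in $T$ has finite expected size.} Add $\approx$ by Lemma 3(c). Let $X$ be the union of the $H$-components that come within distance $4r+2$ of $\bar z$. Color each $v\notin X$ by $\tp(v)$. Color each $u\in X$ by $\tp(u)$, $\tp(u\bar z)$, and whether $u$ is far from $\bar z$. The color of a vertex tells whether it belongs to $G_{\bar z}$.

The adjacency of $u\in X$ and $v\notin X$ depends only on their colors. If $u$ is far from $\bar z$ this follows from (\ref{xor}), and otherwise $v$ is far from $u\bar z$. Together with (\ref{xor}), this shows that $G_{\bar z}$ is obtained by fixed quantifier-free formulas from a disjoint union. One summand is the colored set $X$ with the edges of $G_{\bar z}$. The others are the remaining colored $H$-components with their $H$-edges.

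As $\C$ is monadic, whether $G_{\bar z}\in\C$ depends only on the type of the first summand and on bounded counts of the types of the others. Once $\approx$ is present, the first summand is definable within a ball of bounded radius around $\bar z$, and each other summand within such a ball around any of its vertices. By Lemma 3(d) their types are first order in a further enlargement. Using $\approx$, so are the bounded counts.

{\em Case 2: the expected size is infinite.} We show that a.a.s., for every $\bar z$ of type $\theta$, the graph $G_{\bar z}$ has $k$ disjoint cycles of length at least $k$. The hypothesis on $\C$ then makes $\varphi$ first order in $\delta$ and $\psi$.

Call a type $\tp(x)$ {\em ordinary} if it occurs in some finite tree. Suppose first that $\psi_\infty$ holds for some pair of ordinary types, possibly equal. By (G1), both types occur in many tree components of $G$, and all but $|\bar z|$ of these components avoid $\bar z$. Vertices in different components are far. So $G_{\bar z}$ contains a complete bipartite graph with $k^2$ vertices on each side, which has the required cycles.

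Otherwise $\psi_\infty$ fails for all ordinary pairs. Apply Lemma 3(a) with radius $2r+1$. A vertex whose search sees a tree now has ordinary type. Apply Lemma 2 with $m=k+|\bar z|$. Each entry of $\bar z$ is seen from at most one of the $m$ cycles, so $k$ of them are far from $\bar z$. By (\ref{xor}) these are cycles of $G_{\bar z}$.\done

\subsection{Convergence}
\claim{Lemma 5.} For every local expansion and $\epsilon>0$ there is an $R$ such that, with probability at least $1-\epsilon-o(1)$, every vertex of $G$ whose search does not see a tree is within $R$ edges of a cycle of length at most $R$.
\pf Open the vertices of each round one at a time, in order of discovery. Until a cycle is seen, a history is just the list of the numbers of new vertices found. When $s$ vertices have been seen, the chance of finding exactly $j$ new ones is at most $(np)^j(1-p)^{n-s-j}/j!$. Put $\gamma=|\log(np/c)|+|np-c|=o(1)$. A history that has seen a tree with $t\le\log^3n$ vertices is then at most
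\[ e^{\gamma t+pt^2}\le 2e^{\gamma t} \]
times as likely in $G$ as in $T$. Write $w=|W(o)|$ in $T$. By Lemma 1, $w$ has an exponential moment.

Fix a vertex $x$, and let $t$ be the number of vertices seen just before its search first closes a cycle. If $t\le R$, then $x$ is within $R$ edges of a cycle of length at most $R$.

If $t>\log^2n$ and all degrees are at most $\log n$, the search passed through a first history with more than $\log^2n$ vertices, and that history had at most $\log^3n$. This has probability at most $2\E[e^{\gamma w};w>\log^2n]=o(1/n)$.

Finally, a run in $T$ has at most $w$ openings, and an opening in $G$ closes a cycle with conditional probability at most $tp$. So
\[ \Pr[R<t\le\log^2n]\le 2p\,\E[w^2e^{\gamma w};w>R]. \]
Sum over $x$, use (G1), and take $R$ large.\done

Now let $A$ be a sentence. By Lemma 4 and Gaifman's theorem, $A$ is a.a.s.\ equivalent to a Boolean combination of statements ``there are $m$ vertices, pairwise at distance greater than $2r$, satisfying $\chi$''. Enlarge the search by Lemma 3(a) so that it decides each $\chi$ and finds the balls of radius $2r$.

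If $\chi$ holds at a vertex of some finite tree, the statement is a.a.s.\ true by (G1). Otherwise $\chi$ holds only where the search does not see a tree. Outside an event of probability $\epsilon+o(1)$, these vertices lie within $R$ edges of cycles of length at most $R$. By (G2) and (E4), for large $R'$ and outside a further event of probability $\epsilon+o(1)$, their searches stay inside the $R'$-neighborhoods of those cycles.

So up to probability $2\epsilon+o(1)$ the truth of $A$ is a fixed function of these neighborhoods. By (G2) their distribution has a limit that depends only on $c$. Hence $\Pr[G\models A]$ converges, to a limit $f_A(c)$ that is the same for all $p$ with $np\to c$.

For continuity, let $c_j\to c$. Choose increasing $n_j$ such that $\Pr[G(n_j,c_j/n_j)\models A]$ is within $1/j$ of $f_A(c_j)$. Taking $p$ with $np\to c$ and $p(n_j)=c_j/n_j$ shows $f_A(c_j)\to f_A(c)$. This proves Theorem 2.

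\section{The Wild World After the Double Jump}
We prove Theorem 3. Fix $c>1$, $p=c/n$ and $G=G(n,p)$. In \S6 we show that first order logic can already define a permutation with a very long cycle. It merely cannot follow that cycle.

\claim{Lemma 6.} There are first order formulas defining in $G$ a set $D$, an injection $u\mapsto u^*$ of $D$ into its complement, a permutation $\pi$ of $D$, and a partial function $\tau:D\to D$, with these properties.
\begin{itemize}
\item[(i)] A.a.s.\ $\pi$ has a cycle of length at least $n^{0.99}$.
\item[(ii)] Given $D$ and $\pi$, the values $\tau(u)$ are independent, and each equals any given $v\in D$ with probability $p(1-p)^{|D|-1}=\Theta(1/n)$.
\end{itemize}

\noindent{\em Arcs.} For $x,y$ on one cycle of $\pi$, the {\em arc} $[x,y]$ is $\{x,\pi x,\ldots,y\}$. It is the forward orbit of $x$ after the value of $\pi$ at $y$ is removed. So arcs and the order along them are definable, and we may quantify over arcs. There are at most $n^2$ of them.

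Call an arc $I$ {\em looped} if $\tau$ maps two points of $I$ into $I$. Call it {\em wide} if it is looped and $\tau$ maps some point of $I$ into every looped arc. By definition, then, $\tau$ maps a point of any wide arc into any wide arc.

A.a.s.\ every arc of length at least $n^{0.9}$ is wide. To see this, condition on $D$ and $\pi$. Each arc of length at most $n^{0.2}$ lies in one of the at most $n$ sets $\{\pi^ix:0\le i<n^{0.2}\}$. The chance that one of these sets has two points mapped into it is
\[ O\bigl(n\cdot n^{0.4}\cdot(n^{-0.8})^2\bigr)=o(1). \]
So a.a.s.\ all looped arcs are longer than $n^{0.2}$. If $|I|\ge n^{0.9}$ and $|J|\ge n^{0.2}$, the number of points of $I$ mapped into $J$ is binomial with mean $\Omega(n^{0.1})$. A.a.s.\ it is at least two for all such pairs of arcs, which gives the claim.

\medskip\noindent{\em Rulers.} Take an arc $J$ and a point $x_0\in\tau(J)$. Let $x_0,\ldots,x_{m-1}$ be the points of $\tau(J)$ on the cycle of $x_0$, in cyclic order. They cut this cycle into arcs $I_0,\ldots,I_{m-1}$, with $I_i$ beginning at $x_i$. If all $I_i$ are wide, we call $(J,x_0)$ a {\em ruler of length $m$}. This is a definable condition on three vertices. We let $x_i$ stand for the number $i$, so that order and successor are definable.

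A.a.s.\ some ruler has length at least $n^{0.01}$. Let $J$ be an arc of $\lceil n^{0.03}\rceil$ points on the long cycle of Lemma 6(i), chosen before $\tau$ is revealed. The number of its points mapped into that cycle is binomial with mean $\Omega(n^{0.02})$. The chance that two of these images are equal, or within $n^{0.9}$ steps of each other, is $O(n^{0.06}\cdot n^{0.9}/n)=o(1)$. So a.a.s.\ all the $I_i$ are wide.

\medskip\noindent{\em Arithmetic.} Given two rulers $(I_i)$ and $(I'_j)$, possibly the same, let $e(i,j)$ be the first $u\in I_i$ with $\tau(u)\in I'_j$. It exists because both arcs are wide. The map $e$ is definable and injective. So every definable partial injection on pairs $(i,j)$ becomes one on $D$, and we can follow its orbits.

The orbit of $(0,0)$ under $(i,j)\mapsto(i+1,j+1)$ compares the lengths of the two rulers. On a single ruler the following orbits define, in turn, the graphs of four functions of $i$. Here $\tower(0)=1$ and $\tower(i+1)=2^{\tower(i)}$.
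\[
\begin{array}{lll}
\mbox{start}&\mbox{step}&\mbox{function}\\ \hline
(0,k)&(i,j)\mapsto(i+1,j+1)&i+k\\
(0,0)&(i,j)\mapsto(i+1,j+k)&ik\\
(0,1)&(i,j)\mapsto(i+1,2j)&2^i\\
(0,1)&(i,j)\mapsto(i+1,2^j)&\tower(i)
\end{array}
\]
Every step is injective, and is definable from the successor and the earlier lines. So every ruler of length $m$ carries the true arithmetic of $\{0,\ldots,m-1\}$.

\medskip\noindent{\em Nonconvergence.} Let $A$ say that, for the greatest length $m$ of a ruler, the largest $i$ with $\tower(i)<m$ is even. A.a.s.\ $n^{0.01}\le m\le n$. For $n=\tower(j)$ with $j$ large, this forces $i=j-1$. So the probability of $A$ tends to one along odd $j$ and to zero along even $j$.

\medskip\noindent{\em Inseparability.} Given a Diophantine equation with natural coefficients on both sides, let $B$ say that some ruler contains a solution, along with all intermediate values. Then $f_B(c)=1$ if the equation has a solution in natural numbers, and $f_B(c)=0$ if not. A separating procedure would decide Hilbert's tenth problem, which is impossible \cite{Mat}. This proves Theorem 3.

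\section{A Transfer Matrix Calculation}
We prove Lemmas 1 and 2. Take $q$ at least the depth of the monadic formulas involved. Let $\Sigma$ be the set of $q$-types of rooted trees that $T$ has with positive probability, and let $\mu(a)$ be the probability of $a\in\Sigma$. The type of every finite rooted tree is in $\Sigma$.

The {\em word} of a path in a tree lists the types of the trees hanging at its vertices. Give a word $w=a_1\cdots a_\ell$ over $\Sigma$ the weight $\wt(w)=\prod_i c\mu(a_i)$, and give a set of words the sum of its weights. By (T1), almost surely all paths from $o$ have words over $\Sigma$, and the expected number with word $w$ is $\wt(w)/c$.

By composition, $w$ determines the $q$-type $h(w)$ of the whole tree with the two ends of the path marked. The map $h$ is a homomorphism into a finite semigroup, whose product joins two trees end to end by an edge. So for each formula $\chi(x,y)$ of depth at most $q$ there is a union $K_\chi$ of fibers of $h$ with the following property. If the word of the path from $x$ to $y$ is over $\Sigma$, then $\chi(x,y)$ holds exactly when this word is in $K_\chi$. In particular
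\begin{equation}\label{mean}
\E\,|\{y:\chi(o,y)\}|=\wt(K_\chi)/c .
\end{equation}

\subsection{Finite Weight: Exponential Moments}
Suppose $K=K_\chi$ has finite weight. If $uwv\in K$ with $w$ nonempty, then $w$ may be replaced by any word of its fiber. So that fiber has finite weight. There are finitely many fibers, so the factors of words of $K$, including the empty word, have finite total weight $\Lambda$.

The moment $\E X^m$ counts $m$-tuples $(y_1,\ldots,y_m)$ with $\chi(o,y_j)$ for all $j$. Take the union of the paths from $o$ to the $y_j$, and suppress its vertices of degree two other than $o$ and the $y_j$. The resulting marked {\em shape} has at most $2m$ edges. Each $y_j$ is placed at, or hung from, a vertex or an edge of the previous shape, in at most $8j$ ways. So there are at most $8^mm!$ shapes.

The suppressed vertices along one edge of the shape spell a factor of a word of $K$. By (T1), each edge therefore contributes a factor at most $c\Lambda$, and
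\[ \E X^m\le m!\,8^m(1+c\Lambda)^{2m}. \]
This proves Lemma 1.

\subsection{Infinite Weight: Long Cycles}
Let $H$ be as in Lemma 2. Write $x\to y$ if the search from $x$ halts and reports $H(x,y)$. Let $K$ be the set of words for the formula ``there is a $\to$-path from $x$ to $y$''. By (\ref{mean}) its weight is infinite.

\medskip\noindent{\em A heavy loop.} Adjoin an identity to the semigroup. Keep only the elements $s$ that can be reached from the identity, and can reach $h(K)$, by right multiplication by letters. Let $B(s,s')$ be the sum of $c\mu(a)$ over the letters $a$ with $s\,h(a)=s'$.

Since $\wt(K)=\infty$, the series $\sum_jB^j$ diverges, and some irreducible block of $B$ has spectral radius at least one. By Perron--Frobenius, for $s$ in that block $B^j(s,s)$ is bounded below along an arithmetic progression of $j$. So $\sum_jB^j(s,s)/j=\infty$. Among the finitely many $t$ with $st=s$, some fiber $\Omega=h^{-1}(t)$ therefore has
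\begin{equation}\label{div}
\sum_{w\in\Omega}\wt(w)/|w|=\infty .
\end{equation}
By the choice of $s$ there are nonempty words $u_0,u_1$ such that $u_0w_1\cdots w_ju_1\in K$ whenever all $w_i\in\Omega$.

\medskip\noindent{\em No search crosses the loop.} We claim that in any locally finite tree, if $y\in W(x)$, then no interior stretch of the path from $x$ to $y$ spells a word of $\Omega$.

Suppose one does. Keep only the finite part of the tree that is seen by the time $y$ is seen, together with the trees hanging from that stretch. In this smaller tree we still have $y\in W(x)$. The word of the path is now $uwu'$ with $w\in\Omega$, and $u,u'$ are over $\Sigma$ because their trees are finite. So all of $u\Omega u'$ belongs to the set of words for ``$y\in W(x)$''. By (\ref{mean}) and (\ref{div}) this contradicts (E3).

\medskip\noindent{\em Winding around a flower.} Fix $w_0\in\Omega$ and $b\ge\max(k,4)$. Call a flower {\em good} if its cycle, read from some vertex in some direction, spells $w_0^{b-1}w$ with $w\in\Omega$. A good flower is divided into $b$ {\em segments}, one for each of these words, with the hanging trees included. We show that almost surely it contains an $H$-cycle of length at least $b$ whose searches all see trees.

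Unroll the flower $N$ times into a tree, with segments $1,\ldots,bN$. Attach at the two ends segments $0$ and $bN+1$ that spell $u_0$ and $u_1$. The spine of this tree spells a word of $K$, so there is a $\to$-path from segment $0$ to segment $bN+1$.

By the claim above, a search from segment $i$ sees only segments $i-1,i,i+1$. For $2\le i\le bN-1$ the projection to the flower is injective on these segments and preserves neighborhoods. So the projected search is the search in the flower, and it sees a tree. Each step of the $\to$-path changes the segment number by at most one. Hence some portion of it runs from segment $2$ to segment $bN-1$ within these segments, and this portion projects to an $H$-walk in the flower.

For each $j=1,\ldots,N-1$ the portion has a step $x\to y$ from segment $jb$ to segment $jb+1$. The search from such an $x$ sees the spine. By (\ref{few}) there are only finitely many possible projections of $x$. So for large $N$ two of these vertices, in different laps, have the same projection.

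The walk between them is closed and has nonzero total displacement, counted in segments. A closed walk decomposes into cycles and edges traversed back and forth. So one of its cycles has nonzero displacement. That displacement is a multiple of $b$, and each edge contributes at most one, so the cycle has length at least $b$.

\medskip\noindent{\em Back to $G$.} In the limit described by (G2), the number of good flowers with cycle length at most $R$ is Poisson. Its mean is at least $\sum\wt(w')/(2|w'|)$, summed over the words $w'\in w_0^{b-1}\Omega$ of length at most $R$. By (\ref{div}) this tends to infinity with $R$. Choose $R$ so that with probability $1-\epsilon$ there are at least $m$ good flowers.

In each of them the $H$-cycle is certified by finitely many halting searches. For large $R'$, with probability $1-\epsilon$ all these searches stay inside the $R'$-neighborhoods of the flowers' cycles. By (G2), $G$ has the $m$ cycles of Lemma 2 with probability at least $1-2\epsilon-o(1)$. As $\epsilon$ is arbitrary, Lemma 2 is proved.

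\section{A Permutation Calculation}
We prove Lemma 6. Let $s$ be the probability that a Poisson$(ce^{-c})$ variable is at least $\kappa$. Since $c>1$, we can fix $\kappa\ge2$ with $c(1-s)>1$.

Call a vertex {\em rich} if it has at least $\kappa$ neighbors of degree one. Let $G'$ be $G$ with all edges between rich vertices deleted. Adding or deleting such edges leaves the degree of each rich vertex at least two. So it changes neither the vertices of degree one nor the rich vertices. Hence $G'$ determines the rich vertices, and {\em given $G'$, the pairs of rich vertices are edges of $G$ independently with probability $p$}. We use $G'$ to arrange rich vertices in ordered blocks, and the unused edges to glue the blocks together.

\subsection{Ordered Blocks}
\claim{Lemma 7.} There is an $\eta>0$ such that, for every $M$, some first order formula defines in $G'$ a family of disjoint ordered $2M$-tuples of rich vertices that a.a.s.\ has at least $\eta n/M$ members.
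\pf Let $T'$ be the component of $o$ after the same deletion is made in $T$. Call a vertex {\em barren} if it has no children, and {\em plain} if it is not barren and has fewer than $\kappa$ barren children.

Let $\theta_j$ be the probability that $o$ begins a downward path of $j+1$ plain vertices. The numbers of barren and of other children are independent Poisson variables, so
\[ \theta_{j+1}=(1-s)(1-e^{-c\theta_j}). \]
As $\theta_0>0$ and $c(1-s)>1$, the $\theta_j$ are bounded away from zero. So with positive probability $o$ is rich and has at least three infinite branches in $T'$. Call this event $\mathcal E$, and let its probability be $4\eta$.

{\em Almost surely on $\mathcal E$, no $v\ne o$ has $(T',v)\cong(T',o)$.} At least two infinite branches at $o$ avoid $v$. An isomorphism taking $o$ to $v$ sends one of them to a branch at $v$ that avoids $o$. These two branches come from disjoint subtrees of $T$, which are independent. So it is enough to show that a branch has probability zero of being any given infinite tree.

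A branch is a Galton--Watson process with three kinds of vertex, barren, plain and rich, in which rich vertices lose their rich children. Suppose its first $j$ generations are given, with their kinds. Then the next generation has any prescribed positive size with probability at most a constant $a<1$. So the whole sequence of generation sizes of an infinite tree is matched with probability zero, as needed.

Now fix an even $d\ge4M/\eta$. Locally finite rooted trees with isomorphic $R$-balls for all $R$ are isomorphic. So we can choose $R$, and a finite list of isomorphism types of rooted $R$-balls, such that the following has probability greater than $3\eta$: the event $\mathcal E$ holds, the $R$-ball of $o$ in $T'$ is on the list, and no other vertex within distance $2d$ has the same $R$-ball.

Call a vertex of $G'$ a {\em port} if it is rich, its component has at least $d$ vertices, its $R$-ball is on the list, and no other vertex within distance $2d$ has the same $R$-ball. The type of that ball is its {\em label}. Being a port with a given label is first order, and depends only on a bounded neighborhood. By the law of large numbers for neighborhoods in $G(n,c/n)$, there are a.a.s.\ at least $3\eta n$ ports.

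A {\em candidate} is a set of $2M$ ports pairwise within distance $d$. Its labels are distinct, so a fixed order of the list orders it. Two candidates with the same set of labels are equal or disjoint. Go through the finitely many sets of labels in a fixed order. For each set, accept all candidates with those labels that avoid the candidates accepted earlier. This defines, in first order logic, a maximal family of disjoint candidates.

By maximality, each ball of radius $d/2$ contains fewer than $2M$ uncovered ports. Each port lies in at least $d/2$ such balls. So at most $4Mn/d\le\eta n$ ports are uncovered. At least $2\eta n$ are covered, which gives $\eta n/M$ tuples.\done

\subsection{One Long Face}
Put $\rho=\eta ce^{-2c}/2$, fix $M\ge4/\rho$, and call the tuples of Lemma 7 {\em blocks}. Let $D$ consist of the first $M$ entries of every block. For $u\in D$ let $u^*$ be the entry $M$ places later in its block.

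Let $\sigma$ rotate the first $M$ entries of each block cyclically. Let $\alpha$ exchange the two ends of each isolated edge of the induced graph $G[D]$, and fix the rest of $D$. Put
\[ \pi=\sigma\alpha . \]
If blocks are viewed as vertices with rotation $\sigma$, and $\alpha$ as a set of edges, the cycles of $\pi$ are the faces. Let $\tau(u)$ be the neighbor of $u^*$ in $D$ when there is exactly one. All of this is first order. The edges between $D$ and the vertices $u^*$ are independent of $G[D]$ given $G'$, which proves Lemma 6(ii).

For (i), condition on $G'$ with $N=|D|\ge\eta n$. The expected number of points moved by $\alpha$ is $N(N-1)p(1-p)^{2N-4}\ge(2\rho-o(1))N$. By Chebyshev's inequality, a.a.s.\ at least $\rho N$ points are moved. Condition also on the set of moved points. By symmetry $\alpha$ is a uniform perfect matching on it.

We reveal this matching one pair at a time. A moved point is {\em free} until its partner is revealed. At each step we choose a free point $a$, and its partner $b$ is uniform among the other free points. We start from the permutation $\sigma$ and multiply it on the right by $(a\;b)$ at each step, ending with $\pi$. A step merges the cycles of $a$ and $b$ if they differ, and otherwise splits their cycle at $a$ and $b$. The {\em load} of a cycle is its number of free points.

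{\em First phase.} While some cycle has load one, choose its free point as $a$. Every such step is a merge. Since $\sigma$ has $N/M$ cycles, there are at most $N/M$ steps. So the set $F$ of points still free at the end of the phase has
\[ |F|\ge\rho N-2N/M\ge\rho N/2 , \]
and every cycle meeting $F$ has load at least two.

{\em Second phase.} While some cycle has load at least two, choose $a$ on such a cycle. Let $Y$ count the cycles that meet $F$ and have load at most one. At the start of the phase $Y=0$.

A merge of loads $l\ge2$ and $l'\geq1$ gives load $l+l'-2\ge l'$, so it does not increase $Y$. A split increases $Y$ by at most two, and only if $b$ is one of the two free points following $a$, or one of the two preceding it, on its cycle. With $j$ free points left this has probability at most $4/(j-1)$. So at the end of the phase
\[ \E Y\le\sum_{j=2}^n\frac{8}{j-1}=O(\log n). \]

{\em Third phase.} Now all loads are at most one, so $Y$ counts every cycle that meets $F$. All remaining steps are merges. Hence at most $Y$ cycles of $\pi$ meet $F$. By Markov's inequality $Y\le\log^2n$ a.a.s., and then some cycle of $\pi$ has length at least
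\[ \frac{\rho\eta n}{2\log^2n}\ge n^{0.99}. \]
This proves Lemma 6, and completes the proofs of Theorems 1, 2 and 3.

\end{document}
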